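# The quantum duality principle by lifting primitive elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drinfeld's quantum duality principle says that quantized universal enveloping algebras (QUEA) and quantized formal series Hopf algebras (QFSHA) form equivalent tensor categories, the equivalence replacing each Lie bialgebra by its dual. Gavarini's proof deduces one half of this from the other by Hopf duality. I give a short direct proof in which no quantum group is dualised. An elementary lemma provides good lifts $x_i$ of a basis of the Lie algebra, and Drinfeld's two functors then become the substitutions $y_i=hx_i$ and $x_i=h^{-1}y_i$.

*Keywords:* quantum groups, topological Hopf algebras. *Mathematics Subject Classification:* 17B37, 16T05.

## Introduction

The *quantum duality principle* compares two ways of quantising a finite dimensional Lie bialgebra $\mathfrak g$ over a field of characteristic zero. One may deform the enveloping algebra $U(\mathfrak g)$, obtaining a QUEA, or the algebra $F[[\mathfrak g]]$ of functions on the formal group, obtaining a QFSHA. Drinfeld ([Dr], §7) attached a subalgebra $U'$ to each QUEA $U$, and a larger algebra $F^\vee$ to each QFSHA $F$. He stated that these constructions exchange the two kinds of quantum group, undo each other, and turn $\mathfrak g$ into $\mathfrak g^*$. Gavarini proved this in [Ga1], Theorem 1.6, and later gave a global version in [Ga2].

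The main difficulty is to show that $U'$ is large enough. It is cut out by infinitely many divisibility conditions, and one needs each $v\in\mathfrak g$ to have a lift $x\in U$ with $hx\in U'$. An arbitrary lift will not do (see §3.9). In [Ga1] the size of $U'$ is found by dualising twice, through an isomorphism $U'\cong((U^*)^\vee)^*$.

Here the lift is built inside $U$ (Lemma 3.3). At each order in $h$, the top term of the error is a symmetric tensor in $\mathfrak g^{\otimes n}$, and one removes it by multiplying out its factors and dividing by $n!$. After that, both functors are rescalings of a monomial basis, which shows at once that they respect tensor products and are inverse to each other. The formal properties of $U'$ follow from describing it by means of the subalgebra $\Bbbk[[h]]+hU$ (Lemma 2.1).

Several ingredients of [Ga1] thereby disappear: the duality between the two categories, Hopf pairings and dual bases, the Kassel–Turaev product formula, Kostant's theorem, and the separate convergence argument for $(F^\vee)'=F$. Apart from linear algebra, I quote only the PBW theorem and the classical facts in §1.2.

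Let me point out what is borrowed. The description of $F^\vee$ and the computation of its limit follow [Ga1], §§3.1–3.2, with a reordering argument added. Lemma 2.3 is standard (cf. [KT], §3.8), and the commutativity of $U'/hU'$ is in [KT]. The description of $U'$ in Proposition 3.4 is stated in [Ga1], §3.5. The degree estimate in its proof is [Ga1], Lemma 3.3, which goes back to Etingof and Kazhdan [EK]. Tsymbaliuk and Weekes ([FT], Appendix A) likewise derive a PBW basis of $U'$ once good lifts are available, and they check this condition for Yangians.

The work closest to Lemma 3.3 is by Enriquez and Halbout [EH], who treat $U'$ for admissible quasi-Hopf algebras by a calculus of maps indexed by trees. As I recall it, their flatness proof also corrects lifts order by order, and I claim no priority for that strategy. The contribution here is the short form of the correction and the proof of the whole principle built on it.

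## § 1 Notation and terminology

**1.1 Two categories of modules.** Let $\Bbbk$ be a field of characteristic zero and $R:=\Bbbk[[h]]$. For an $R$-module $X$ set $X_0:=X/hX$; a bar denotes reduction modulo $h$. For $\alpha\in\mathbb N^d$ write $|\alpha|:=\sum\alpha_i$ and $x^\alpha:=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$, in this order.

Let $\mathcal T$ be the category of topologically free $R$-modules $V[[h]]$, with the $h$-adic topology and the completed tensor product $\widehat\otimes$. A family $(b_\alpha)$ is a *basis* of $X\in\mathcal T$ if its reduction is a basis of $X_0$. Equivalently, each element of $X$ is uniquely $\sum c_\alpha b_\alpha$ with $c_\alpha\in R$ tending to $0$.

Let $\mathcal P$ be the category of topological modules isomorphic to products $R^E$, with continuous linear maps and the tensor product $R^{E}\widetilde\otimes R^{E'}=R^{E\times E'}$. A family $(b_\alpha)_{\alpha\in E}$ is a *pseudobasis* of $X\in\mathcal P$ if $(c_\alpha)\mapsto\sum c_\alpha b_\alpha$ is an isomorphism $R^E\to X$ in $\mathcal P$.

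A morphism in either category which is bijective modulo $h$ is an isomorphism. Indeed, it is bijective because the objects are torsion-free and $h$-adically complete and separated. In $\mathcal P$ its inverse is continuous because the objects are linearly compact over $\Bbbk$.

**1.2 The classical objects.** Let $\mathfrak g$ be a finite dimensional Lie algebra. Set $F[[\mathfrak g]]:=U(\mathfrak g)^*$, with the weak topology, and let $\mathfrak m$ be its augmentation ideal, so that $\mathfrak m/\mathfrak m^2=\mathfrak g^*$. We use the following facts.

*(a)* ([Se], Part II, Ch. V, §6.) $F[[\mathfrak g]]$ is the algebra of power series, with the $\mathfrak m$-adic topology, in any elements of $\mathfrak m$ lifting a basis of $\mathfrak g^*$. Conversely, a topological Hopf algebra which is a commutative power series algebra in finitely many variables is $F[[\mathfrak l]]$, where $\mathfrak l$ is its tangent Lie algebra. A morphism between such Hopf algebras is determined by its effect on $\mathfrak m/\mathfrak m^2$.

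*(b)* ([Dr], §3.) Co-Poisson Hopf structures on $U(\mathfrak g)$, and Poisson Hopf structures on $F[[\mathfrak g]]$, correspond to Lie bialgebra structures on $\mathfrak g$. In the first case the cobracket of $\mathfrak g$ is obtained by restriction. In the second it is the transpose of the bracket induced on $\mathfrak m/\mathfrak m^2$.

**Definition 1.3.** *(a)* A *QUEA* is a Hopf algebra $U$ in $\mathcal T$ with $U_0\cong U(\mathfrak g)$ for some finite dimensional $\mathfrak g$. The reduction of $h^{-1}(\Delta-\Delta^{\rm op})$ makes $\mathfrak g$ a Lie bialgebra, and $U$ is called a *quantisation of $U(\mathfrak g)$*.

*(b)* A *QFSHA* is a Hopf algebra $F$ in $\mathcal P$ with $F_0\cong F[[\mathfrak g]]$, as topological Hopf algebras, for some finite dimensional $\mathfrak g$. The reduction of $h^{-1}[\ ,\ ]$ makes $\mathfrak g$ a Lie bialgebra, and $F$ is called a *quantisation of $F[[\mathfrak g]]$*.

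*(c)* Two quantisations of the same object are *equivalent* if some isomorphism between them reduces to the identity modulo $h$.

With Hopf algebra morphisms, these objects form tensor categories $\mathcal{QUEA}$ and $\mathcal{QFSHA}$. Tensor products correspond to direct sums of Lie bialgebras.

**1.4 Drinfeld's functors.** Let $H$ be a Hopf algebra; its tensor powers are taken in the category where it lives. Set $J:=\operatorname{Ker}\epsilon$, let $\Delta^n:H\to H^{\otimes n}$ be the iterated coproduct, and put
$$\delta_0:=\epsilon,\qquad \delta_n:=(\mathrm{id}-\epsilon)^{\otimes n}\circ\Delta^n: H\longrightarrow J^{\otimes n}\quad(n\ge1).$$
Coassociativity and $\delta_r(1)=0$ give, for $r\ge1$ and $1\le i\le n$,
$$\big(\mathrm{id}^{\otimes(i-1)}\otimes\delta_r\otimes\mathrm{id}^{\otimes(n-i)}\big)\circ\delta_n=\delta_{n+r-1}.\tag{1}$$

For a Hopf algebra $U$ in $\mathcal T$ define
$$U':=\{\,a\in U\mid \delta_n(a)\in h^nU^{\otimes n}\ \text{ for all } n\,\},$$
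with the topology induced from $U$. For a Hopf algebra $F$ in $\mathcal P$ set $I:=J+hF$ and define
$$F^\times:=\bigcup_{n\ge0}h^{-n}I^n\subseteq F[h^{-1}],\qquad F^\vee:=\text{the $h$-adic completion of the algebra }F^\times .$$

We can now state the result.

**Theorem 1.5** (the quantum duality principle; [Dr], §7, and [Ga1], Theorem 1.6).

*(a) The assignments $F\mapsto F^\vee$ and $U\mapsto U'$ define tensor functors $\mathcal{QFSHA}\to\mathcal{QUEA}$ and $\mathcal{QUEA}\to\mathcal{QFSHA}$, inverse to each other.*

*(b) If $F$ is a quantisation of $F[[\mathfrak g]]$, then $F^\vee$ is a quantisation of $U(\mathfrak g^*)$. If $U$ is a quantisation of $U(\mathfrak g)$, then $U'$ is a quantisation of $F[[\mathfrak g^*]]$. Here $\mathfrak g^*$ is the dual Lie bialgebra.*

*(c) Both functors preserve equivalence.*

## § 2 Formal properties of Drinfeld's functors

This section collects three short lemmas which do not depend on any choice of generators.

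**Lemma 2.1.** *Let $U$ be a Hopf algebra in $\mathcal T$. Then $U'$ is a closed unital subalgebra, and*
$$[U',U']\subseteq hU',\qquad S(U')\subseteq U',\qquad \Delta(U')\subseteq(U\widehat\otimes U)'.$$
*Every Hopf algebra morphism $U_1\to U_2$ maps $U_1'$ into $U_2'$.*

*Proof.* Consider the subalgebra $B:=R+hU=R\oplus hJ$. The splitting $U=R\oplus J$ gives
$$U^{\otimes n}=\bigoplus_{E\subseteq\{1,\dots,n\}}J_E\ \supseteq\ \bigoplus_{E}h^{|E|}J_E=B^{\otimes n},$$
where $J_E$ has $J$ in the slots belonging to $E$ and $R$ in the others. The component of $\Delta^n(a)$ in $J_E$ is $\delta_{|E|}(a)$, placed in the slots $E$. Hence
$$U'=\{\,a\in U\mid \Delta^n(a)\in B^{\otimes n}\ \text{ for all }n\ge1\,\}.\tag{2}$$
So $U'$ is a unital subalgebra, and it is closed by its definition. It is preserved by the antipode and by morphisms, because $B$ is.

The $n$-fold coproduct of $\Delta(a)$ in $U\widehat\otimes U$ is $\Delta^{2n}(a)$ with its slots permuted. Since $B\widehat\otimes B\subseteq R+h(U\widehat\otimes U)$, formula (2) gives the claim about $\Delta$.

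Finally, $[hJ,hJ]\subseteq h\cdot hJ$, so $B$ and its tensor powers are commutative modulo $h$. For $a,b\in U'$ we thus have $\Delta^n([a,b])\in hB^{\otimes n}$ for all $n\ge1$. Cancelling $h$ gives $[a,b]\in hU'$. $\square$

**Lemma 2.2.** *Let $F,G$ be Hopf algebras in $\mathcal P$.*

*(a) An algebra morphism or antimorphism $F\to G$ compatible with the counits extends to one $F^\vee\to G^\vee$.*

*(b) Two linear maps from $F^\vee$ to an object of $\mathcal T$ which agree on $F$ are equal.*

*Proof.* A map as in (a) sends $I_F$ into $I_G$, hence $F^\times$ into $G^\times$. For (b), the maps agree on $F^\times\subseteq F[h^{-1}]$ because the target is torsion-free, and $F^\times$ is dense in $F^\vee$. $\square$

**Lemma 2.3.** *Let $\mathfrak g$ be a Lie algebra and $n\ge1$.*

*(a) The kernel of $\delta_n$ on $U(\mathfrak g)$ consists of the elements of degree $<n$ for the standard filtration.*

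*(b) Every symmetric tensor $t\in\mathfrak g^{\otimes n}$ equals $\delta_n\big(\mu(t)/n!\big)$, where $\mu:\mathfrak g^{\otimes n}\to U(\mathfrak g)$ is multiplication.*

*Proof.* For $v_1,\dots,v_r\in\mathfrak g$, the element $\Delta^n(v_1\cdots v_r)$ is the sum over all ways of distributing the factors among $n$ slots. The map $\delta_n$ keeps the terms with no empty slot. So $\delta_n(v_1\cdots v_r)=0$ for $r<n$, and
$$\delta_n(v_1\cdots v_n)=\sum_{s\in S_n}v_{s(1)}\otimes\cdots\otimes v_{s(n)}.$$
This gives (b) and one inclusion in (a). If $u$ has degree exactly $r\ge n$, then $\delta_r(u)$ is the symmetrisation of its leading term in $S^r\mathfrak g$, which is nonzero. By (1), $\delta_n(u)\ne0$. $\square$

## § 3 Drinfeld's functors in coordinates

We describe $F^\vee$ and $U'$ by monomials, and then read off the theorem. Let $F$ be a quantisation of $F[[\mathfrak g]]$. We call $y_1,\dots,y_d\in J$ *coordinates* if their images form a basis of $\mathfrak m/\mathfrak m^2$.

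**Proposition 3.1** (explicit description of $F^\vee$). *Let $y_1,\dots,y_d$ be coordinates on a QFSHA $F$, and set $x_i:=h^{-1}y_i$. Then the $y^\alpha$ form a pseudobasis of $F$, and the $x^\alpha$ form a basis of $F^\vee\in\mathcal T$. The natural map $F\to F^\vee$ is the continuous injection $\sum c_\alpha y^\alpha\mapsto\sum h^{|\alpha|}c_\alpha x^\alpha$.*

*Proof.* The product $F^{\otimes3}\to F$ is continuous, so for each open submodule $V$ there is an open submodule $W$ with $FWF\subseteq V$. Thus the open ideals form a base of neighbourhoods of $0$. If $N$ is an open ideal, then $I^r\subseteq N+hF$ for some $r$ by §1.2(a), and $h^s\in N$ for some $s$. So $I^{rs}\subseteq N$. It follows that $(c_\alpha)\mapsto\sum c_\alpha y^\alpha$ is a well-defined continuous map $R^{\mathbb N^d}\to F$. It is bijective modulo $h$, so the $y^\alpha$ form a pseudobasis.

Put $y_0:=h$. The elements of $F$ are then the series over $\Bbbk$ in the ordered monomials in $y_0,\dots,y_d$. Let $L_n$ be the closed subspace of series of order $\ge n$. We claim that
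$$I^n=L_n.$$
(In particular, the powers of $I$ are closed.) Factoring out the first letter of each monomial shows that $L_{n+1}\subseteq\sum_{i=0}^d y_iL_n$. Since clearly $I=L_1$, we get $I=\sum_i y_iF$. Now assume $I^n=L_n$. Then
$$I^{n+1}=\textstyle\sum_i y_iL_n\supseteq L_{n+1}.$$
For the other inclusion, let $w$ be an ordered monomial of degree $\ge n$, and reorder $y_iw$ by exchanging adjacent letters. All the $[y_i,y_j]$ lie in $hF\cap J=hJ$, so each exchange costs an element of $hI^n=hL_n\subseteq L_{n+1}$. Hence $y_iw\in L_{n+1}$, and $y_iL_n\subseteq L_{n+1}$ by continuity. This proves the claim.

Consequently
$$F^\times=\Big\{\sum c_\alpha y^\alpha\in F[h^{-1}]\ \Big|\ h^{|\alpha|}c_\alpha\in R\ \text{ for all }\alpha\Big\}.$$
In each such series the $c_\alpha$ have bounded denominators. So $\sum c_\alpha y^\alpha\mapsto\sum h^{|\alpha|}c_\alpha X^\alpha$ embeds the module $F^\times$ into $M:=\Bbbk[X_1,\dots,X_d][[h]]$. The image contains every $X^\alpha$, and the preimage of $h^nM$ is $h^nF^\times$. Therefore $F^\vee\cong M$ as modules, with $x^\alpha$ corresponding to $X^\alpha$. $\square$

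**Proposition 3.2.** *The assignment $F\mapsto F^\vee$ is a functor $\mathcal{QFSHA}\to\mathcal{QUEA}$, and $(F_1\widetilde\otimes F_2)^\vee=F_1^\vee\widehat\otimes F_2^\vee$. If $F$ is a quantisation of $F[[\mathfrak g]]$, then*
$$\sigma:J\longrightarrow(F^\vee)_0,\qquad \sigma(a):=h^{-1}a\bmod hF^\vee,$$
*induces an isomorphism of co-Poisson Hopf algebras $U(\mathfrak g^*)\cong(F^\vee)_0$.*

*Proof.* Coordinates $y_i$ on $F_1$ and $z_j$ on $F_2$ give coordinates $y_i\otimes1$, $1\otimes z_j$ on $F_1\widetilde\otimes F_2$. Lemma 2.2(a) provides maps $F_k^\vee\to(F_1\widetilde\otimes F_2)^\vee$ with commuting images. By Proposition 3.1, their product $F_1^\vee\widehat\otimes F_2^\vee\to(F_1\widetilde\otimes F_2)^\vee$ takes a basis to a basis, so it is an algebra isomorphism.

By Lemma 2.2(a), the maps $\Delta$, $\epsilon$, $S$ and all morphisms now extend to $F^\vee$. The multiplication of $F^\vee$, and tensor products of extended maps, restrict to the original maps on the tensor powers of $F$: this holds on pure tensors, hence everywhere by continuity. So the Hopf algebra identities, and those defining a morphism, pass from $F$ to $F^\vee$ by Lemma 2.2(b).

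If $a\in J$ has coefficient $c_i$ at $y_i$, then $\sigma(a)=\sum_i c_i(0)\,\bar x_i$. Thus $\sigma$ factors through $\mathfrak m/\mathfrak m^2=\mathfrak g^*$. The identity
$$[\sigma(a),\sigma(b)]=\sigma\big(h^{-1}[a,b]\big)$$
shows that it induces an algebra morphism $U(\mathfrak g^*)\to(F^\vee)_0$. This morphism takes a PBW basis to the basis $(\bar x^\alpha)$, so it is bijective.

For the coproduct, expand $\delta_2(a)$ in the $y^\alpha\otimes y^\beta$ with $\alpha,\beta\ne0$. Let $c_{ij}\in\Bbbk$ be the constant term of the coefficient of $y_i\otimes y_j$. In $F^\vee\widehat\otimes F^\vee$ we have
$$\Delta(h^{-1}a)\equiv h^{-1}a\otimes1+1\otimes h^{-1}a+h\sum_{i,j}c_{ij}\,x_i\otimes x_j\pmod{h^2}.$$
So $\sigma(a)$ is primitive, with cobracket $\sum(c_{ij}-c_{ji})\,\bar x_i\otimes\bar x_j$. On the other hand, if $(e_i)$ is the basis of $\mathfrak g$ dual to $(\bar y_i)$, then
$$\langle[e_i,e_j],\bar a\rangle=\langle e_i\otimes e_j-e_j\otimes e_i,\Delta(\bar a)\rangle=c_{ij}-c_{ji}.$$
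The cobracket is therefore the transpose of the bracket of $\mathfrak g$, as required. $\square$

We come to the key step.

**Lemma 3.3** (lifting lemma). *Let $U$ be a quantisation of $U(\mathfrak g)$. Every $v\in\mathfrak g$ has a lift $x\in J$ with $hx\in U'$.*

*Proof.* Call a lift $x\in J$ of $v$ *$m$-good* if $\delta_{n+1}(x)$ is divisible by $h^n$ for all $n\le m$. We need a lift which is $m$-good for every $m$. Any lift in $J$ is $1$-good, since $v$ is primitive. For $m\ge1$, adding an element of $h^mJ$ to an $m$-good lift leaves it $m$-good. So it is enough to show that such an addition can make it $(m+1)$-good: the successive corrections then converge to the required lift.

Let $x$ be $m$-good. By (1) we may define
$$t_n:=h^{-m}\delta_n(x)\bmod h\ \in\ (J_0)^{\otimes n}\subseteq U(\mathfrak g)^{\otimes n}\qquad(n\ge m+1),$$
and our aim is to achieve $t_{m+2}=0$. Again by (1), applying $\delta_r$ to any slot of $t_n$ gives $t_{n+r-1}$. As $t_{m+1}$ is a finite sum of pure tensors, Lemma 2.3(a) shows that $t_n=0$ for large $n$.

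Suppose $t_{m+2}\ne0$, and let $n\ge m+2$ be the last index with $t_n\ne0$. We make two observations.

* Applying $\delta_2$ to any slot of $t_n$ gives $t_{n+1}=0$. The kernel of $\delta_2$ on $J_0$ is $\mathfrak g$, so $t_n\in\mathfrak g^{\otimes n}$.
* For each $i<n$, the tensor $t_n$ arises by applying $\delta_2$ to slot $i$ of $t_{n-1}$. Since $U(\mathfrak g)$ is cocommutative, $t_n$ is invariant under the transposition $(i,i+1)$. So $t_n$ is symmetric.

By Lemma 2.3(b), $t_n=\delta_n(\bar u)$, where $u\in J$ is any lift of $\mu(t_n)/n!$. Replacing $x$ by $x-h^mu$ kills $t_n$, and with it all later terms. After finitely many such replacements, $t_{m+2}=0$. $\square$

**Proposition 3.4** (explicit description of $U'$). *Let $U$ be a quantisation of $U(\mathfrak g)$. Let $x_1,\dots,x_d\in J$ be lifts of a basis of $\mathfrak g$ such that $y_i:=hx_i\in U'$. Then $U'$ belongs to $\mathcal P$, and the $y^\alpha$ form a pseudobasis of it.*

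*Proof.* By the PBW theorem, the $x^\alpha$ form a basis of $U$. Every series $\sum c_\alpha y^\alpha$ with $c_\alpha\in R$ converges in $U$, and its sum lies in the closed subalgebra $U'$.

Conversely, let $a=\sum a_\alpha x^\alpha\in U'$. After subtracting such a series, we may assume that each $a_\alpha$ is a polynomial in $h$ of degree $<|\alpha|$. Suppose $a\ne0$, and write $a=h^mb$ with $\bar b\ne0$. Then $\bar b$ involves only monomials with $|\alpha|>m$. But $h^{m+1}$ divides $\delta_{m+1}(a)$, so $\delta_{m+1}(\bar b)=0$, which contradicts Lemma 2.3(a). Hence $a=0$.

Finally, $\sum c_\alpha y^\alpha$ lies in $h^nU$ exactly when $c_\alpha\in h^{n-|\alpha|}R$ for the finitely many $\alpha$ with $|\alpha|<n$. So the $c_\alpha$ are unique, and the induced topology is the product topology. $\square$

**Proposition 3.5.** *The assignment $U\mapsto U'$ is a functor $\mathcal{QUEA}\to\mathcal{QFSHA}$, and $(U_1\widehat\otimes U_2)'=U_1'\widetilde\otimes U_2'$. The $y_i$ of Proposition 3.4 are coordinates on $U'$.*

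*Proof.* By Lemma 3.3, choose elements $y_i\in U_1'$ and $z_j\in U_2'$ as in Proposition 3.4. Then $y_i\otimes1$ and $1\otimes z_j$ are such elements for $U_1\widehat\otimes U_2$. So the $y^\alpha\otimes z^\beta$ form a pseudobasis of $(U_1\widehat\otimes U_2)'$, which proves the tensor formula.

By this formula and Lemma 2.1, all structure maps of $U$ restrict to $U'$ and its tensor powers. Hence $U'$ is a Hopf algebra in $\mathcal P$, and morphisms restrict to morphisms. The algebra $U'/hU'$ is commutative by Lemma 2.1, so by Proposition 3.4 it is the power series algebra in the classes of the $y_i$. By §1.2(a), $U'$ is a QFSHA. $\square$

**Proposition 3.6.** *For every QFSHA $F$ and every QUEA $U$, the inclusions $F\subseteq F^\vee$ and $U'\subseteq U$ induce natural Hopf algebra isomorphisms $(F^\vee)'=F$ and $(U')^\vee=U$.*

*Proof.* Take coordinates $y_i=hx_i$ on $F$. We have $J\subseteq hF^\vee$, so $\delta_n(F)\subseteq J^{\otimes n}\subseteq h^n(F^\vee)^{\otimes n}$. Thus $y_i\in(F^\vee)'$, and Proposition 3.4 applies to the elements $x_i\in F^\vee$. So $F$ and $(F^\vee)'$ have the same pseudobasis $(y^\alpha)$. Both carry the Hopf operations restricted from $F^\vee$.

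Now take $y_i=hx_i\in U'$ as in Proposition 3.4. Since $a=\epsilon(a)+\delta_1(a)$, we have $I_{U'}\subseteq hU$, whence $(U')^\times\subseteq U$. Completing gives an algebra morphism $(U')^\vee\to U$. By Proposition 3.1 it takes the basis $\big((h^{-1}y)^\alpha\big)$ to the basis $(x^\alpha)$, so it is bijective. It respects the Hopf operations and is natural in $U$, by Lemma 2.2(b). $\square$

All the pieces are now in place.

**3.7 Proof of Theorem 1.5.** *(a)* Combine Propositions 3.2, 3.5 and 3.6, noting that $R^\vee=R'=R$. The tensor identifications are determined by $a\otimes b\mapsto a\otimes b$. They are therefore natural and compatible with the Hopf operations, associativity, symmetry and the isomorphisms of Proposition 3.6.

*(b)* The first statement is in Proposition 3.2. If $U$ is a quantisation of $U(\mathfrak g)$, then $U'$ is a quantisation of some $F[[\mathfrak l]]$. So $U=(U')^\vee$ is a quantisation of $U(\mathfrak l^*)$. Thus $\sigma$ identifies the Lie bialgebras $\mathfrak l^*$ and $\mathfrak g$, that is, $\mathfrak l=\mathfrak g^*$.

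*(c)* Let $\varphi$ be an isomorphism between two quantisations of $F[[\mathfrak g]]$. We have $\varphi^\vee(h^{-1}a)=h^{-1}\varphi(a)$ for $a\in J$. So $\sigma$ intertwines the action of $\varphi_0$ on $\mathfrak m/\mathfrak m^2$ with that of $(\varphi^\vee)_0$ on $\mathfrak g^*$. The first action determines $\varphi_0$ by §1.2(a), and the second determines $(\varphi^\vee)_0$ because $\mathfrak g^*$ generates $U(\mathfrak g^*)$. Hence $\varphi$ is an equivalence if and only if $\varphi^\vee$ is. This settles the functor $(\ )^\vee$. For an equivalence $\psi$ of QUEA, apply the same statement to $\varphi:=\psi'$, for which $\varphi^\vee=\psi$. $\square$

**3.8 Scope.** Lemmas 2.1 and 3.3 do not use that $\mathfrak g$ is finite dimensional. The division by $n!$ in Lemma 3.3 does require characteristic zero, and nothing is claimed here about the conjecture on positive characteristic in [Ga1].

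**3.9 Example.** The correction in Lemma 3.3 is needed even for a trivial deformation. Let $U=\Bbbk[v][[h]]$ with $v$ primitive, and take the lift $x=v+hv^3$. Then $\delta_3(hx)=6h^2\,v^{\otimes3}$, so $hx\notin U'$. At the stage $m=1$ we find
$$t_2=3\,(v^2\otimes v+v\otimes v^2),\qquad t_3=6\,v^{\otimes3},\qquad t_4=0.$$
The lemma prescribes $u=\mu(t_3)/3!=v^3$, and the corrected lift is $x-hu=v$. Proposition 3.4 then gives $U'=R[[hv]]$.
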